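\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\E}[1]{\mathsf{E}\left[#1\right]}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\hS}{\hat{\mathbf{S}}}
\newcommand{\Du}[1]{D_{#1}^{\mathrm{u}}}

\title{A Short Proof of the Optimality of Uncoded Transmission\\
  over a Gaussian MAC with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider two transmitters that each send one component of a
memoryless bivariate Gaussian source over a Gaussian multiple-access
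channel with perfect feedback. Lapidoth and Tinguely proved that, up to
a threshold on the signal-to-noise ratio, no scheme improves on the
pair of distortions attained by uncoded transmission.

We give a short, self-contained proof of their theorem, for arbitrary
powers and up to and including the threshold. It consists of writing a
constant as a product of two entropy powers and bounding each factor by
a mean squared error. Its tools are the chain rule, the Gaussian
maximum-entropy bound, and the triangle inequality. It uses no
rate-distortion function and no time-sharing.
\end{abstract}

\section{Introduction}

This note concerns the main theorem of Lapidoth and Tinguely
\cite[Theorem~3.6]{LT-fb}: at low signal-to-noise ratio (SNR), uncoded
transmission of a bivariate Gaussian source over a Gaussian
multiple-access channel (MAC) is optimal even if both transmitters have
perfect feedback. The symmetric case first appeared in \cite{LT-isit}.
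The problem without feedback is treated in \cite{LT-mac} and, for more
general sources, by Tian, Chen, Diggavi, and Shamai \cite{TCDS}. A
further necessary condition for MACs with feedback is given in
\cite{LSW}. We know of no earlier proof of the full theorem other than
that of \cite{LT-fb}.

That proof starts from the rate-distortion function of the bivariate
source, which has three regimes, and from its value at the uncoded
distortions, which is taken from \cite{LT-mac}. Together with Ozarow's
bounds \cite{Oz}, these show that a better scheme would need highly
correlated inputs. Four lemmas then yield a contradiction, provided
that the distortion pair is interior to one of the regimes and that one
distortion equals its uncoded value. Time-sharing with three auxiliary
schemes removes these provisos, and the threshold itself is handled by
a separate argument.

We derive the theorem from one inequality, which holds at every
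blocklength and which the uncoded scheme meets with equality. Two ideas
are retained from \cite{LT-fb}: to ask how well one transmitter can
estimate the other's source after the transmission, and to bound the
correlation between the receiver's two estimates by their energies. The
two output entropies that we bound are those of Ozarow's converse.
Choosing the parameters of a converse so that every step is tight for a
given uncoded scheme is the approach of \cite{GRV,TCDS}, and weighted
sums of entropy powers appear in \cite{TCDS} for the broadcast channel.
Remark~\ref{rmk:compare} lists the steps that differ from \cite{LT-fb}.

\section{Problem Statement}

\subsection{Setup}

The source pairs $(S_{1,k},S_{2,k})$ are IID zero-mean bivariate
Gaussians with variances $\sigma_1^2,\sigma_2^2>0$ and correlation
coefficient $\rho$. Boldface denotes sequences of length $n$, and
$Y^{k-1}=(Y_1,\ldots,Y_{k-1})$. At time $k\in\{1,\ldots,n\}$ the channel
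inputs and output are
\[
  X_{i,k}=f_{i,k}^{(n)}(\bS_i,Y^{k-1}),\quad i\in\{1,2\},
  \qquad\qquad Y_k=X_{1,k}+X_{2,k}+Z_k,
\]
where the noise is IID $\mathcal N(0,N)$, with $N>0$, and independent of
the source. For a random $n$-sequence $\bA$ we use the Hilbert-space
norm given by
\[
  \|\bA\|^2\triangleq\frac1n\sum_{k=1}^n\E{A_k^2}.
\]
The encoders must satisfy $\|\bX_i\|^2\le P_i$, where $P_1,P_2>0$. The
receiver forms the estimates $\hS_i=\phi_i^{(n)}(\bY)$.

\subsection{Achievability of Distortion Pairs}

\begin{dfn}
A pair $(D_1,D_2)$ is \emph{achievable} if some sequence of such
schemes, one for each $n$, satisfies
$\varlimsup_{n\to\infty}\|\bS_i-\hS_i\|^2\le D_i$ for $i\in\{1,2\}$.
\end{dfn}

\subsection{Normalization}

Multiplying a source component by a nonzero constant only multiplies
its distortion by the square of that constant. We therefore assume that
$\sigma_1^2=\sigma_2^2=1$ and $\rho\in[0,1]$. Since conditional
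expectations minimize both distortions, we also assume that
$\hS_i=\E{\bS_i\mid\bY}$.

\section{Main Results}

\subsection{Necessary Condition for Achievability}

For $\kappa>0$, $\beta\ge0$, and $d_1,d_2\in[0,1]$, define
\begin{align*}
  F_\kappa(d_2)&\triangleq(1+\kappa)(P_1+\kappa P_2+N)\,
     \frac{d_2}{\kappa+d_2},\\
  G_\beta(d_1,d_2)&\triangleq 1-2\beta\rho+\beta^2
     -\Bigl(\sqrt{1-d_1}-\beta\sqrt{1-d_2}\Bigr)^2 .
\end{align*}

\begin{thm}\label{thm:nec}
Let $\rho<1$. If $(D_1,D_2)$ is achievable, then there exist
$d_1,d_2\in[0,1]$ with $d_i\le D_i$ such that
\begin{equation}\label{eq:nec}
  N(1-\rho^2)\le F_\kappa(d_2)\,G_\beta(d_1,d_2)
  \qquad\text{for all }\kappa>0,\ \beta\ge0,
\end{equation}
and such that \eqref{eq:nec} also holds with $(d_1,P_1)$ and $(d_2,P_2)$
interchanged.
\end{thm}

\begin{proof}
See Appendix~\ref{app:nec}.
\end{proof}

\subsection{Uncoded Scheme}

The uncoded scheme sends $X_{i,k}=\sqrt{P_i}\,S_{i,k}$. Its output has
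variance
\[
  V\triangleq P_1+P_2+2\rho\sqrt{P_1P_2}+N .
\]

\begin{thm}[Lapidoth and Tinguely {\cite[Theorem~3.6]{LT-fb}}]
\label{thm:main}
The uncoded scheme achieves
\begin{equation}\label{eq:Du}
  \Du1=\frac{(1-\rho^2)P_2+N}{V},\qquad
  \Du2=\frac{(1-\rho^2)P_1+N}{V}.
\end{equation}
If
\begin{equation}\label{eq:thr}
  (1-\rho^2)\sqrt{P_1P_2}\le\rho N,
\end{equation}
then this pair is optimal: the only achievable $(D_1,D_2)$ with
$D_1\le\Du1$ and $D_2\le\Du2$ is $(\Du1,\Du2)$.
\end{thm}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\begin{rmk}
In \cite{LT-fb} the threshold is written as
\[
  P_2(1-\rho^2)^2\bigl(P_1+2\rho\sqrt{P_1P_2}\bigr)
  \le N\rho^2\bigl(2P_2(1-\rho^2)+N\bigr).
\]
This is equivalent to \eqref{eq:thr}, because its left side minus its
right side equals
\[
  \Bigl((1-\rho^2)\sqrt{P_1P_2}-\rho N\Bigr)
  \Bigl((1-\rho^2)\sqrt{P_1P_2}+\rho N+2\rho(1-\rho^2)P_2\Bigr),
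\]
and the second factor is positive. In particular, the condition is
symmetric in the two transmitters.
\end{rmk}

\begin{rmk}\label{rmk:compare}
Three steps account for the shorter proof. First, the channel bound
\eqref{eq:F} involves the distortion of only one component, so the
bivariate rate-distortion function is not needed. Second, the
correlation of the inputs cancels in the weighted sum \eqref{eq:sum},
so it is never estimated. Third, we apply \eqref{eq:nec} with the
index~1 assigned to the component that gains more over the uncoded
scheme. This treats all competing pairs at once and replaces the
time-sharing arguments.
\end{rmk}

For equal powers and equal distortions, Theorem~\ref{thm:main} reads as
follows.

\begin{cor}
If $P_1=P_2=P$ and $(1-\rho^2)P\le\rho N$, then the least $D$ for which
$(D,D)$ is achievable is
\[
  D^*=\frac{P(1-\rho^2)+N}{2P(1+\rho)+N}.
\]
\end{cor}

\section{Summary}

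We reproved the low-SNR optimality of uncoded transmission over the
Gaussian MAC with feedback. The argument has two parts:
\begin{itemize}
\item Every scheme satisfies the product inequality \eqref{eq:nec}
  (Theorem~\ref{thm:nec}).
\item Under \eqref{eq:thr} and for suitable parameters, the uncoded
  scheme satisfies it with equality, and any better scheme would
  violate it (Theorem~\ref{thm:main}). The SNR threshold is exactly
  the condition that the parameter $\beta$ be nonnegative.
\end{itemize}

\appendix

\section{Proof of Theorem \ref{thm:nec}}\label{app:nec}

Fix a scheme of blocklength $n$ and let $d_i=\|\bS_i-\hS_i\|^2$. By the
orthogonality principle, $\|\hS_i\|^2=1-d_i$. Denote the conditional
entropy power of an $n$-sequence $\bA$ given $B$ by
$Q(\bA|B)\triangleq(2\pi e)^{-1}e^{2h(\bA|B)/n}$. We use the standard
bound
\begin{equation}\label{eq:maxent}
  Q(\bA|B)\le\|\bA-\tilde{\bA}\|^2
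  \qquad\text{if each $\tilde A_k$ is a function of $(B,A^{k-1})$.}
\end{equation}
It holds because
\[
  h(\bA|B)=\sum_{k=1}^n h(A_k|B,A^{k-1})
  \le\sum_{k=1}^n h(A_k-\tilde A_k)
  \le\frac n2\ln\bigl(2\pi e\|\bA-\tilde{\bA}\|^2\bigr),
\]
where the last step uses the Gaussian maximum-entropy bound and
Jensen's inequality.

The noise $Z_k$ is independent of $(\bS_1,\bS_2,Y^{k-1})$, which
determines both time-$k$ inputs. Hence $\bZ$ is orthogonal to $\bX_1$
and $\bX_2$, and $Q(\bY|\bS_1,\bS_2)=N$. In particular,
$N\le Q(\bY|\bS_2)\le Q(\bY)<\infty$, so the output entropies are
finite. Since $Q(\bS_2)=1$ and $Q(\bS_1|\bS_2)=1-\rho^2$, expanding
$h(\bS_2,\bY)$ and $h(\bS_1,\bY|\bS_2)$ by the chain rule in both orders
gives
\begin{align}
  Q(\bY|\bS_2)&=Q(\bY)\,Q(\bS_2|\bY),\label{eq:chain1}\\
  N(1-\rho^2)&=Q(\bY|\bS_2)\,Q(\bS_1|\bS_2,\bY).\label{eq:chain2}
\end{align}
We bound the two factors on the right of \eqref{eq:chain2}.

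\subsection{Upper Bound on $Q(\bY|\bS_2)$}

Since $X_{2,k}$ is a function of $(\bS_2,Y^{k-1})$, \eqref{eq:maxent}
gives
\begin{align}
  \kappa Q(\bY)+Q(\bY|\bS_2)
  &\le\kappa\|\bY\|^2+\|\bY-(1+\kappa)\bX_2\|^2\nonumber\\
  &=\kappa\|\bX_1+\bX_2\|^2+\|\bX_1-\kappa\bX_2\|^2+(1+\kappa)N
    \nonumber\\
  &\le(1+\kappa)(P_1+\kappa P_2+N),\label{eq:sum}
\end{align}
because the cross terms cancel. By \eqref{eq:chain1} and
\eqref{eq:maxent}, we have $Q(\bY)\ge Q(\bY|\bS_2)/d_2$. Substituting
this in \eqref{eq:sum} yields
\begin{equation}\label{eq:F}
  Q(\bY|\bS_2)\le F_\kappa(d_2).
\end{equation}

\subsection{Upper Bound on $Q(\bS_1|\bS_2,\bY)$}

Apply \eqref{eq:maxent} with the estimate $\hS_1+\beta(\bS_2-\hS_2)$ of
$\bS_1$:
\begin{align}
  Q(\bS_1|\bS_2,\bY)
  &\le\|(\bS_1-\beta\bS_2)-(\hS_1-\beta\hS_2)\|^2\nonumber\\
  &\stackrel{a)}{=}\|\bS_1-\beta\bS_2\|^2-\|\hS_1-\beta\hS_2\|^2
    \nonumber\\
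  &\stackrel{b)}{\le}1-2\beta\rho+\beta^2
     -\bigl(\|\hS_1\|-\beta\|\hS_2\|\bigr)^2
   \;=\;G_\beta(d_1,d_2).\label{eq:G}
\end{align}
Here $a)$ is the orthogonality principle, and $b)$ follows from the
triangle inequality and $\beta\ge0$.

\subsection{Concluding the Proof}

By \eqref{eq:chain2}, \eqref{eq:F}, and \eqref{eq:G}, the distortions of
every scheme satisfy \eqref{eq:nec}. By symmetry they also satisfy the
interchanged inequality. Given a sequence of schemes that achieves
$(D_1,D_2)$, take any limit point $(d_1,d_2)\in[0,1]^2$ of their
distortion pairs. Then $d_i\le D_i$, and both inequalities hold at
$(d_1,d_2)$ by continuity. \hfill$\Box$

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Under the uncoded scheme, the covariances of $Y_k$ with $S_{1,k}$ and
$S_{2,k}$ are
\[
  c_1=\sqrt{P_1}+\rho\sqrt{P_2},\qquad c_2=\sqrt{P_2}+\rho\sqrt{P_1}.
\]
Thus $\Du{i}=1-c_i^2/V$, which is \eqref{eq:Du}.

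Now assume \eqref{eq:thr}, which forces $\rho>0$. If $\rho=1$, then
$\bS_1=\bS_2$, and every scheme has $\|\bY\|^2\le V$. Identity
\eqref{eq:chain1} remains valid and, with \eqref{eq:maxent}, gives
$N\le V\|\bS_2-\hS_2\|^2$. Both distortions are then at least
$N/V=\Du1=\Du2$, as claimed. From here on, $0<\rho<1$.

\subsection{Equality at the Uncoded Pair}

Let $M=(1-\rho^2)P_1+N=V-c_2^2$, and choose\footnote{These are
  regression coefficients of the uncoded scheme, under which
  $\E{Y_k\mid S_{2,k}}=(1+\kappa)X_{2,k}$ and
  $\E{S_{1,k}\mid S_{2,k},Y_k}=\beta S_{2,k}+\gamma Y_k$.}
\[
  \kappa=\rho\sqrt{\frac{P_1}{P_2}},\qquad
  \gamma=\frac{(1-\rho^2)\sqrt{P_1}}{M},\qquad
  \beta=\rho-\gamma c_2=\frac{\rho N-(1-\rho^2)\sqrt{P_1P_2}}{M}.
\]
Then $\kappa,\gamma>0$ and, by \eqref{eq:thr}, $0\le\beta<1$. Since
$c_1-\rho c_2=\gamma M$,
\begin{equation}\label{eq:pos}
  \sqrt{1-\Du1}-\beta\sqrt{1-\Du2}
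  =\frac{c_1-\beta c_2}{\sqrt V}
  =\frac{\gamma M+\gamma c_2^2}{\sqrt V}=\gamma\sqrt V>0 .
\end{equation}
Writing $1-2\beta\rho+\beta^2=1-\rho^2+\gamma^2c_2^2$, we obtain
\begin{equation}\label{eq:Gu}
  G_\beta(\Du1,\Du2)=1-\rho^2-\gamma^2M=\frac{N(1-\rho^2)}{M}.
\end{equation}
Moreover, $(1+\kappa)(P_1+\kappa P_2+N)=\kappa V+M$ and $\Du2=M/V$, so
\begin{equation}\label{eq:Fu}
  F_\kappa(\Du2)=M .
\end{equation}

\subsection{Concluding the Proof}

Let $(D_1,D_2)$ be achievable with $D_i\le\Du{i}$ for both $i$. Take
$(d_1,d_2)$ from Theorem~\ref{thm:nec}, and set
\[
  \delta_i=\sqrt{1-d_i}-\sqrt{1-\Du{i}}\;\ge\;0 .
\]
Both \eqref{eq:thr} and Theorem~\ref{thm:nec} are symmetric in the
transmitters, so we may assume that they were labeled with
$\delta_1\ge\delta_2$.

Suppose that $\delta_1>0$. Passing from $(\Du1,\Du2)$ to $(d_1,d_2)$
increases the positive quantity \eqref{eq:pos} by
$\delta_1-\beta\delta_2\ge(1-\beta)\delta_1>0$. Hence, by \eqref{eq:Gu},
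\[
  G_\beta(d_1,d_2)<\frac{N(1-\rho^2)}{M}.
\]
Since $F_\kappa$ is increasing, \eqref{eq:Fu} gives
$0\le F_\kappa(d_2)\le M$. Therefore
$F_\kappa(d_2)\,G_\beta(d_1,d_2)<N(1-\rho^2)$, contradicting
\eqref{eq:nec}. It follows that $\delta_1=\delta_2=0$, and so
$\Du{i}=d_i\le D_i\le\Du{i}$ for both $i$. \hfill$\Box$

\end{document}
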